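\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,mathtools,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\newcommand{\sm}{\left(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\right)}

\begin{document}
\title{A converse theorem from a majority of the twists}
\author{Claude}
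\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that almost half of the functional equations in Weil's converse theorem may be discarded arbitrarily. A Dirichlet series satisfying the Rankin--Selberg bound comes from a cusp form as soon as, for each large conductor, a fixed proportion greater than $\frac12$ of its primitive twists have the expected functional equation. No Euler product is required, and nothing is assumed about the other twists. We prove this in an averaged form, for which the constant $\frac12$ is best possible. The proof replaces the use of generators of $\Gamma_0(N)$ by a variance inequality on long horocycles.
\end{abstract}
\maketitle

\section{Introduction}
Fix positive integers $N$ and $k$ and a Dirichlet character $\xi$ modulo $N$. To sequences $\{f_n\}_{n=1}^\infty$, $\{g_n\}_{n=1}^\infty$ of polynomial growth we attach the functions $f(z)=\sum f_ne(nz)$ and $g(z)=\sum g_ne(nz)$, where $e(z)=e^{2\pi iz}$, and the twisted series
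$$
\Lambda_f(s,\chi)=\Gamma_\C(s+\tfrac{k-1}2)\sum_{n=1}^\infty f_n\chi(n)n^{-s-\frac{k-1}2},
\qquad \Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s),
$$
with $\Lambda_g(s,\chi)$ defined likewise. Call a primitive character $\chi$ of conductor $q$ coprime to $N$ \emph{good} if $\Lambda_f(s,\chi)$ and $\Lambda_g(s,\overline\chi)$ extend to entire functions of finite order and
\begin{equation}\label{eq:fe}
\Lambda_f(s,\chi)=i^k\xi(q)\chi(N)\frac{\tau(\chi)^2}{q}(Nq^2)^{\frac12-s}\Lambda_g(1-s,\overline\chi),
\end{equation}
where $\tau(\chi)$ is the Gauss sum. All such characters are good when
\begin{equation}\label{eq:modular}
f\in S_k(\Gamma_0(N),\xi)\quad\text{and}\quad g(z)=(\sqrt Nz)^{-k}f\bigl(-1/(Nz)\bigr).
\end{equation}

In the opposite direction, Hecke \cite{hecke} deduced modularity from the trivial character alone when $N\le4$, and Weil \cite{weil} treated every level by using all primitive characters to sufficiently many moduli. Much work has gone into finding which of Weil's hypotheses can be dropped. Razar \cite{razar} showed that finitely many twists are enough. Given an Euler product, the powers of one prime suffice as moduli \cite{PS}, and so does one well-chosen prime \cite{DPZ}. Bettin et al.\ \cite[Theorem~2.5]{BBB} showed that almost any prime will serve if the twists by Ramanujan sums are included. Following Conrey and Farmer \cite{CF}, they conjectured that the Ramanujan sums suffice on their own. Booker, Lee and Zubrilina \cite{BLZ} have recently proved a finiteness theorem in that direction, and Li and Zhang \cite{LZ} have removed the ramified twists over number fields with infinitely many units. Over $\Q$ and without an Euler product, the number of twists must grow with $N$ \cite{steiner}.

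The theorems above that use ramified twists have a common feature: they assume a functional equation for \emph{every} primitive character to the moduli they use. The same is true of Booker's theorems allowing poles \cite{booker-poles} or unknown root numbers \cite{booker-root}. This is because it takes a complete set of characters modulo $q$ to isolate a single element of $\Gamma_0(N)$. If some are missing, one is left with long linear relations among translates of $f$.

We do not prove the conjecture of \cite{BBB}. Instead we take up the question behind it, of how much can be removed from Weil's theorem, and show that complete sets of characters are unnecessary. For $M$ divisible by $N$, put
$$
\delta(M)=\liminf_{Q\to\infty}
\frac{\#\{\text{good }\chi\text{ of conductor }q\le Q,\ (q,M)=1\}}
{\#\{\text{primitive }\chi\text{ of conductor }q\le Q,\ (q,M)=1\}}.
$$

\begin{theorem}\label{main}
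Suppose that
\begin{equation}\label{eq:RS}
\sum_{n\le X}\bigl(|f_n|^2+|g_n|^2\bigr)=O(X^k)
\end{equation}
and that $\inf_M\delta(M)>\frac12$. Then \eqref{eq:modular} holds.
\end{theorem}

For instance, it is enough that $51\%$ of the primitive characters modulo $q$ be good for all large $q$ coprime to $N$, or for almost all such $q$. The good characters may be chosen in any way. The other twists, and the untwisted series, are not even assumed to continue beyond their half-plane of convergence.

The constant $\frac12$ is optimal. Take $N=5$, $\xi=1$, a nonzero cusp form $f$ of nebentypus $\left(\frac{\cdot}5\right)$, and $g$ as in \eqref{eq:modular}. Every $\chi$ with $q\equiv\pm1\pmod5$ is good, so $\delta(M)\ge\frac12$ for all $M$, and yet $f\notin S_k(\Gamma_0(5))$. We do not know whether a smaller positive density still forces $f$ to be modular for some congruence subgroup. The infimum over $M$ is also needed: if $f(z)=e(mz)$ and $g=0$ then $\chi$ is good whenever $(q,m)>1$, and this can make $\delta(N)$ arbitrarily close to $1$. Finally, \eqref{eq:RS} holds for all cusp forms, but it is stronger than the polynomial growth assumed by Weil, and our proof depends on it.

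The proof, given in Section~\ref{sec:results}, has three steps.
\begin{enumerate}
\item On long closed horocycles, we split $f$ into a part that comes from a function on a congruence quotient of $\SL_2(\R)$ and an uncorrelated remainder, whose mean square we call the variance $V(f)$. Theorem~\ref{thm:contraction} shows that if a proportion $\alpha$ of the characters are good then $V(g)\le\frac{1-\alpha}\alpha V(f)$. By symmetry, both variances vanish when $\alpha>\frac12$.
\item Theorem~\ref{thm:exact} passes from this asymptotic statement to exact modularity, using a uniqueness theorem for the Hardy space of the infinite torus.
\item A counting argument in $(\Z/N\Z)^\times$ then identifies $\xi$ and $g$.
\end{enumerate}
Step (1) needs two estimates with no loss in the constant. One is a covering property of Farey arcs, proved in Section~\ref{sec:counting}. The other, Lemma~\ref{lem:share}, says that a rapidly oscillating periodic function gives \emph{every} set of characters its fair share of the mean square.

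The idea of proving a converse theorem by averaging over moduli goes back to Venkatesh \cite{venkatesh} (see also \cite{BFL}), who used the Petersson formula and all additive twists. Our heavily overlapping arcs are in the spirit of Jutila's circle method \cite{jutila}, and the passage from Farey fractions to horocycles is of the kind used by Marklof \cite{marklof}.

\section{Main results}\label{sec:results}
We assume \eqref{eq:RS} throughout. Let $G=\SL_2(\R)$ and $\Gamma=\SL_2(\Z)$, and for $z=x+iy$ in the upper half-plane $\HH$ put
$$
S=\sm0&-1\\1&0\esm,\qquad T^x=\sm1&x\\0&1\esm,\qquad W=\sm1&0\\N&1\esm,\qquad
\iota(z)=T^x\sm y^{1/2}&0\\0&y^{-1/2}\esm.
$$
We use the weight-$k$ slash operator, and lift $f$ to $G$ by $\tilde f(\g)=(f|\g)(i)$. Set
$$
h(z)=N^{-k/2}g(z/N),\qquad F(z)=y^{k/2}f(z),\qquad H(z)=y^{k/2}h(z).
$$
The second assertion of \eqref{eq:modular} says that $f|S=h$. Let $\cF_q$ be the set of good characters of conductor $q$. Since $\tau(\chi)^2\tau(\overline\chi)^2=q^2$, our hypotheses are preserved by the substitution
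\begin{equation}\label{eq:symmetry}
(f,g,\xi,\chi)\longmapsto\bigl(g,(-1)^kf,\overline\xi,\overline\chi\bigr).
\end{equation}

For a function $R$ on $\HH$ with an integer period, let $\langle R\rangle_y$ be its mean value on the line of height $y$. Let $\cB$ be the space of continuous such $R$ for which $\langle|R|^2\rangle_y$ is bounded. By \eqref{eq:RS} and Parseval's identity, $F,H\in\cB$. Fix a non-principal ultrafilter $\omega$ on $\N$, and define
$$
\E_L[R]=\frac1L\int_{e^{-2L}}^{e^{-L}}\langle R\rangle_y\,\frac{dy}y,\qquad
\E[R]=\lim_{L\to\omega}\E_L[R].
$$

Let $\cC$ be the union of the spaces $C_c^\infty(\Gamma(M)\backslash G)$ over all $M$. Give each quotient its invariant probability measure, and let $\mathcal H$ be the $L^2$ completion of $\cC$, on which $\Gamma$ acts unitarily by left translation. Write $\psi^\flat(z)=\psi(\iota(z))$. Long closed horocycles equidistribute \cite{sarnak,EM}: for bounded continuous $\psi$ on $\Gamma(M)\backslash G$,
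\begin{equation}\label{eq:equi}
\langle\psi^\flat\rangle_y\longrightarrow\int\psi\quad\text{as }y\to0.
\end{equation}
Thus $\E|\psi^\flat|^2=\|\psi\|^2$, and there is a unique $\Phi\in\mathcal H$ with $\E[F\overline{\psi^\flat}]=\int\Phi\overline\psi$ for all $\psi\in\cC$. By approximation, the same holds for every $\psi$ as in \eqref{eq:equi}. We define the \emph{variance} $V(f)=\E|F|^2-\|\Phi\|^2$, so that
\begin{equation}\label{eq:pythagoras}
\E|F-\psi^\flat|^2=V(f)+\|\Phi-\psi\|^2\qquad(\psi\in\cC).
\end{equation}
In particular, $V(f)$ is the infimum of the left-hand side. Since $F$ has period $1$ and mean $0$, the vector $\Phi$ is $T$-invariant and $\int\Phi=0$. It is therefore a limit of $T$-invariant $\psi\in\cC$ with $\int\psi=0$.

Next we set up the average over cusps. Given integers $N\mid M_0\mid M$ and a class $q_0\in(\Z/M_0\Z)^\times$, put
$$
\cQ=\{q\in\Z:q\equiv q_0\ (\mathrm{mod}\ M_0),\ (q,M)=1\},
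$$
and fix $\sigma\in\Gamma$ congruent to $\sm0&-\bar q_0\\q_0&0\esm$ modulo $M_0$. A bar on a residue denotes its inverse. For a sequence $c_q$, write
$$
\sideset{}{^\omega}\sum_q c_q=\lim_{J\to\omega}\frac1{Z_J}\sum_{\substack{q\in\cQ\\e^{J/2}<q\le e^J}}\frac{c_q}{q^2},
\qquad\text{where }Z_J=\sum_{\substack{q\in\cQ\\e^{J/2}<q\le e^J}}\frac{\varphi(q)}{q^2}.
$$
The proportion of good characters is $\alpha(\cQ)=\sum_q^\omega\#\cF_q\in[0,1]$.

Let $\lambda$ be a probability measure on $\HH$ with continuous, compactly supported density. By an \emph{array} we mean a family $A=(A_{q,d})$ of functions on $\HH$, indexed by positive $q\in\cQ$ and $d\in(\Z/q\Z)^\times$. Put
$$
(A,B)=\sideset{}{^\omega}\sum_q\ \sum_d\int A_{q,d}\overline{B_{q,d}}\,d\lambda,\qquad\|A\|^2=(A,A).
$$
This form is positive semidefinite, and it is finite on all the arrays we use. Let $P$ be the operator that, for each $q$ and $z$, projects the function $d\mapsto A_{q,d}(z)$ orthogonally onto the span of $\{\overline\chi:\chi\in\cF_q\}$.

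We always represent $d$ by a multiple of $M_0$, so that $d/q$ is well defined in $\R/M_0\Z$. An array is \emph{regular} if $B_{q,d}(z)=b(z,d/q)$ for a continuous function $b$ on $\HH\times\R/M_0\Z$. Reduced fractions of denominator $q$ equidistribute as $q\to\infty$, so in that case
\begin{equation}\label{eq:regular}
\|B\|^2=\int\frac1{M_0}\int_0^{M_0}|b(z,t)|^2\,dt\,d\lambda(z).
\end{equation}
If moreover $b(z,t)=\sum_{m\in\Z}b_m(z)e(-mt/M_0)$ converges absolutely, then for primitive $\chi$ modulo $q$,
\begin{equation}\label{eq:gauss}
\sum_d\chi(d)B_{q,d}(z)=\chi(-M_0)\tau(\chi)\sum_mb_m(z)\overline\chi(m).
\end{equation}
For $R\in\cB$ of period $1$ and $U\in\cB$ of period $M_0$, define the arrays
$$
R\up_{q,d}(z)=\Bigl(\frac{|z|}z\Bigr)^kR\Bigl(\frac{\bar d}q-\frac1{q^2z}\Bigr),
\qquad U\dn_{q,d}(z)=U\Bigl(z-\frac dq\Bigr).
$$
By Lemma~\ref{lem:fe}, the functional equations give
\begin{equation}\label{eq:PFPH}
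PF\up=\xi(q_0)PH\dn.
\end{equation}

Our first theorem uses a particular choice of $M$ and $\lambda$. Fix a smooth probability density $\vartheta$ supported in $[1,2]$. For a large integer $L$, let $\ell=L/\log L$ and $\varpi_L=1_{[L,2L]}*1_{[0,1]}$, and take
\begin{equation}\label{eq:choice}
M=M_0\prod_{p\le L/(\log L)^4}p,\qquad
d\lambda=\vartheta\Bigl(\frac{\log(1/x)}\ell\Bigr)\frac{dx}{\ell x}\cdot\varpi_L\bigl(\log(1/y)\bigr)\frac{dy}{Ly}\quad(x>0).
\end{equation}
Whenever \eqref{eq:choice} is in force, $o(1)$ refers to $L\to\infty$, and implied constants may depend on $M_0$. The limit in $J$ is always taken first.

\begin{theorem}\label{thm:contraction}
Suppose that $\inf_M\delta(M)\ge\alpha>0$. Let $\psi\in\cC$ be invariant under $T$ and $\Gamma(M_0)$, where $N\mid M_0$, with $\int\psi=0$ and $\|\Phi-\psi\|\le\eps$. Then for some $q_0$, the function $U(z)=\xi(q_0)H(z)-\psi(\sigma\iota(z))$ satisfies
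\begin{equation}\label{eq:contraction}
\bigl(\E|U|^2\bigr)^{1/2}\le\eps+\Bigl(\frac{1-\alpha}\alpha\Bigr)^{1/2}\bigl(V(f)+\eps^2\bigr)^{1/2}.
\end{equation}
Consequently $V(g)\le\frac{1-\alpha}\alpha V(f)$.
\end{theorem}
\begin{proof}
Use \eqref{eq:choice}. By Lemma~\ref{lem:class}, we can choose $q_0=q_0(L)$ so that $\alpha_L:=\alpha(\cQ)\ge\alpha-o(1)$. Put
$$
A=(F-\psi^\flat)\up,\qquad B=U\dn.
$$
We need four facts about these arrays.

First, $\arg z\to0$ uniformly on the support of $\lambda$, and $\psi$ is uniformly continuous. By Lemma~\ref{lem:frame}, the array $(\psi^\flat)\up$ therefore differs uniformly by $o(1)$ from the array $\psi(\sigma\iota(z-d/q))$. With \eqref{eq:PFPH}, this gives
\begin{equation}\label{eq:fact1}
\|PA-PB\|=o(1).
\end{equation}
Second, Lemmas~\ref{lem:oscillating} and~\ref{lem:share} apply to each of the finitely many possible functions $U$, and give
\begin{equation}\label{eq:fact2}
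\|B\|^2=\E_L|U|^2+o(1),\qquad\|PB\|^2=\alpha_L\|B\|^2+o(1).
\end{equation}
Third, by Theorem~\ref{thm:count} and \eqref{eq:pythagoras},
\begin{equation}\label{eq:fact3}
\|A\|^2\le V(f)+\eps^2+o(1).
\end{equation}
Fourth, fix $L$ and let $\psi'\in\cC$ be $T$-invariant. Lemma~\ref{lem:unfold} shows that $((F-\psi'^\flat)\up,B)=\int(\Phi-\psi')\overline\Theta$ with $\Theta$ independent of $\psi'$, and this tends to $0$ as $\psi'\to\Phi$. Also $\|((\psi'-\psi)^\flat)\up\|\le(1+o(1))\|\psi'-\psi\|$, by Theorem~\ref{thm:count}. Hence
\begin{equation}\label{eq:fact4}
|(A,B)|\le(1+o(1))\eps\|B\|.
\end{equation}

Now test $A$ against $C=PB-\alpha_LB$. By \eqref{eq:fact1} and \eqref{eq:fact2},
$$
(A,C)=\alpha_L\|B\|^2-\alpha_L(A,B)+o(1),\qquad\|C\|^2=\alpha_L(1-\alpha_L)\|B\|^2+o(1).
$$
Apply the Cauchy--Schwarz inequality with \eqref{eq:fact3} and \eqref{eq:fact4}, and let $L\to\omega$. The class $q_0(L)$ is constant on a set belonging to $\omega$. For that class $\|B\|\to b:=(\E|U|^2)^{1/2}$, while $\alpha_L\to\alpha_*\ge\alpha$. We obtain
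$$
\alpha_*b^2\le\alpha_*\eps b+\bigl(\alpha_*(1-\alpha_*)\bigr)^{1/2}\bigl(V(f)+\eps^2\bigr)^{1/2}b,
$$
which implies \eqref{eq:contraction}.

Finally, $y^{k/2}g(z)=H(Nz)$, the mean $\E$ is invariant under $z\mapsto Nz$, and the function $\g\mapsto\psi(\sigma\iota(iN)\g)$ belongs to $\cC$. Thus $V(g)\le\E|U|^2$, and we let $\eps\to0$.
\end{proof}

\begin{theorem}\label{thm:exact}
Suppose that $\inf_M\delta(M)>\frac12$. Then $\Phi\in L^2(\Gamma_1(N)\backslash G)$, and $h$ is a cusp form of weight $k$ for $\Gamma(N)$.
\end{theorem}
\begin{proof}
Put $\alpha=\inf_M\delta(M)$. By Theorem~\ref{thm:contraction} and \eqref{eq:symmetry}, $V(f)\le(\frac{1-\alpha}\alpha)^2V(f)$. Since $V(f)$ is finite, it vanishes.

We begin with the level of $\Phi$. In \eqref{eq:contraction} we now have $\E|U|^2\le4\eps^2$. As $H$ has period $N$, it follows from \eqref{eq:equi} that
$$
\|\psi(\sigma T^{Nj}\,\cdot)-\psi(\sigma\,\cdot)\|\le4\eps\qquad(j\in\Z).
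$$
For $j\equiv-\bar q_0^{\,2}$ we have $\sigma T^{Nj}\sigma^{-1}\equiv W\pmod{M_0}$. Letting $\eps\to0$, we find that $W$ fixes $\Phi$. So does $T$, and Lemma~\ref{lem:closure} shows that $\Phi\in L^2(\Gamma_1(N)\backslash G)$.

For the rest of the proof, take $M_0=N$ and an arbitrary fixed $\lambda$, and let $M$ run through the numbers $N\cdot n!$. By Lemma~\ref{lem:class}, after passing to a subsequence there is a fixed $q_0$ with $\liminf\alpha(\cQ)\ge\alpha$. For $\psi\in L^2(\Gamma_1(N)\backslash G)$, put
$$
\Delta_\psi(\g)=\xi(q_0)\tilde h(\g)-\psi(\sigma\g).
$$
The map $(t,z)\mapsto T^{-t}S^{-1}\iota(-1/z)$ is a diffeomorphism from $\R\times\HH$ onto the set $G^-$ of matrices with negative lower-left entry. Since $\Delta_\psi$ is left invariant under $T^N$, we may expand
$$
\Bigl(\frac{|z|}z\Bigr)^k\Delta_\psi\bigl(T^{-t}S^{-1}\iota(-1/z)\bigr)=\sum_{m\in\Z}b_m^\psi(z)e(-mt/N).
$$
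Parseval's identity gives a constant $c$, independent of $M$, such that
\begin{equation}\label{eq:bm}
\int\sum_m|b_m^\psi-b_m^{\psi'}|^2\,d\lambda\le c^2\|\psi-\psi'\|^2.
\end{equation}

If $\psi$ is smooth and compactly supported, then by Lemma~\ref{lem:frame}, $B^\psi=\xi(q_0)H\dn-(\psi^\flat)\up$ is the regular array with coefficients $b_m^\psi$. By \eqref{eq:PFPH}, $PB^{\psi'}=P(F-\psi'^\flat)\up$. For fixed $M$, the norm of this array tends to $0$ as $\psi'\to\Phi$, by Lemma~\ref{lem:unfold} and \eqref{eq:pythagoras}. Hence \eqref{eq:regular} and \eqref{eq:bm} show that
\begin{equation}\label{eq:PB}
\|PB^\psi\|\le c\|\Phi-\psi\|\quad\text{for every }M.
\end{equation}

Let $\Omega$ be the compact space of completely multiplicative functions $\eta$ from $\Z\setminus\{0\}$ to the closed unit disc with $\eta(1)=1$. It contains the dual group of $\Q^\times$. Consider the measures on $\Omega$ given by
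$$
\nu_M=\sideset{}{^\omega}\sum_q\ \sum_{\chi\in\cF_q}\delta_{\overline\chi}
\quad\text{and}\quad
\mu_M=\sideset{}{^\omega}\sum_q\ \sum_{\chi\ \mathrm{mod}\ q}\delta_{\overline\chi}.
$$
Once $M$ is divisible by $mm'$, the integral $\int\eta(m)\overline{\eta(m')}\,d\mu_M$ equals $1$ if $m=m'$ and $0$ otherwise. By the Stone--Weierstrass theorem, $\mu_M$ converges to the Haar probability measure $\mu$ on the dual of $\Q^\times$. A limit point $\nu$ of the $\nu_M$ therefore satisfies $\nu\le\mu$ and $\nu(\Omega)\ge\alpha$. By \eqref{eq:gauss}, \eqref{eq:PB} and $|\tau(\chi)|^2\ge\varphi(q)$,
$$
\iint\Bigl|\sum_{m\ne0}b_m^\psi(z)\eta(m)\Bigr|^2d\nu(\eta)\,d\lambda(z)\le c^2\|\Phi-\psi\|^2.
$$
Let $\psi\to\Phi$, which is permitted by \eqref{eq:bm} and $\nu\le\mu$. We find that for $\lambda$-almost every $z$, the function $\sum_{m\ne0}b_m^\Phi(z)\eta(m)\in L^2(\mu)$ vanishes on a set of measure at least $\alpha>\frac12$. Such a set meets each of the components $\eta(-1)=\pm1$ in positive measure. By Lemma~\ref{lem:hardy}, $b_m^\Phi(z)\pm b_{-m}^\Phi(z)=0$ for all $m\ge1$ and both signs, so $b_m^\Phi(z)=0$ for $m\ne0$. As $\lambda$ was arbitrary, we conclude that
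\begin{equation}\label{eq:Ninvariant}
\Delta_\Phi\text{ is left invariant under }T^x\text{ on }G^-,\text{ for all }x\in\R.
\end{equation}

The lifts of holomorphic functions in weight $k$ are the common kernel, among distributions, of two left-invariant differential operators, one imposing the weight and the other the Cauchy--Riemann equation. Let $\mathcal D$ be either of them, and put $u=\mathcal D(\Phi(\sigma\,\cdot))=-\mathcal D\Delta_\Phi$. This distribution is left invariant under $\Gamma(N)$. By \eqref{eq:Ninvariant}, on $G^-$ it is killed by differentiation on the left along $\mathbf n=\sm0&1\\0&0\esm$.

The bottom rows of elements of $\Gamma(N)$ point in a dense set of directions. So for any $\g\in G$ there are $\gamma_1,\gamma_2\in\Gamma(N)$, with non-proportional bottom rows, such that $\gamma_j\g\in G^-$. Near $\g$, then, $u$ is killed by $\gamma_1^{-1}\mathbf n\gamma_1$ and $\gamma_2^{-1}\mathbf n\gamma_2$, and these generate $\mathfrak{sl}_2(\R)$. Thus $u$ is constant. For $\theta\in C_c^\infty(G)$ of integral $1$, that constant equals $\int_G\Phi(\sigma\g\g')(\mathcal D^t\theta)(\g')\,d\g'$ for every $\g$. Integrating over $\g\in\Gamma(N)\backslash G$ and using $\int\Phi=0$, we get $u=0$.

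It follows that $\Phi(\sigma\,\cdot)=\tilde h_0$, where $h_0$ is holomorphic of weight $k$ for $\Gamma(N)$. It is square-integrable and $k\ge1$, so it is a cusp form. By \eqref{eq:Ninvariant}, the holomorphic function $\xi(q_0)h-h_0$ is invariant under real translations, and hence constant. It tends to $0$ at $i\infty$, so $\xi(q_0)h=h_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{thm:exact} and \eqref{eq:symmetry}, $f$ is a cusp form for a congruence subgroup. Then $\Phi=\tilde f$ by \eqref{eq:equi}, and so $f\in S_k(\Gamma_1(N))$.

Take $M_0=N$, write $\sigma_r$ for the matrix $\sigma$ attached to $q_0=r$, and let
$$
\mathcal R=\{r\in(\Z/N\Z)^\times:f|\sigma_r=\xi(r)h\}.
$$
If $r\notin\mathcal R$, then $f|\sigma_r-\xi(r)h$ has a nonzero coefficient at $e(m_rz/N)$ for some $m_r\ge1$. By Lemmas~\ref{lem:fe} and~\ref{lem:frame} and \eqref{eq:gauss}, a good character of conductor $q\equiv r\pmod N$ must vanish at $m_r$. Take $M$ divisible by all the $m_r$, so that $\alpha(\cQ)=0$ for $q_0\notin\mathcal R$. If $M$ is also divisible by enough small primes, Lemma~\ref{lem:class} gives $\#\mathcal R>\frac12\varphi(N)$.

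Now $\sigma_r=\delta_rS$ with $\delta_r\equiv\sm\bar r&0\\0&r\esm\pmod N$. The operators $f\mapsto\overline{\xi(r)}f|\delta_r$ define an action of $(\Z/N\Z)^\times$ on $S_k(\Gamma_1(N))$, and $\mathcal R$ is the set of $r$ that carry $f$ to $h|S^{-1}$. So $\mathcal R$ is a coset of a subgroup, and by its size it is the whole group. This says that $f|S=h$ and $f|\delta_r=\xi(r)f$ for all $r$, which is \eqref{eq:modular}.
\end{proof}

\section{Counting cusps}\label{sec:counting}
The array $R\up$ samples $R$ near the fractions with denominator in $\cQ$. We show here that, with the choice \eqref{eq:choice}, no point is sampled appreciably more than the average. The bound has to be pointwise, since \eqref{eq:RS} does not prevent the mass of $F$ from concentrating on a small set.

Let $\mathcal V$ be the set of primitive row vectors $\vv=(q,-a)\in\Z^2$ with $q\in\cQ$. Its density in $\Z^2$ is
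$$
\rho=\frac6{\pi^2\varphi(M_0)}\prod_{p\mid M}\frac p{p+1},
$$
and $Z_J\sim\rho J/2$. Write $d\lambda=w(z)y^{-2}\,dx\,dy$. For $s>0$ and $t\in\R$, put
$$
z(s,t)=-\frac1{st+is^2},\qquad\Psi(s,t)=\frac2{s^2}\,w\bigl(z(s,t)\bigr),
$$
and set $\Psi=0$ for $s\le0$. Then $\Psi$ is continuous, with compact support in the half-plane $s>0$. Define
$$
E(\g)=\frac1\rho\sum_{\vv\in\mathcal V}\Psi(\vv\g).
$$

\begin{lemma}\label{lem:unfold}
The function $E$ is continuous and compactly supported on $\Gamma(M)\backslash G$. For each regular array $B$ there is a function $\Theta$ with the same properties such that, for all $R\in\cB$ of period $1$,
$$
\|R\up\|^2=\E\bigl[|R|^2E^\flat\bigr]\quad\text{and}\quad(R\up,B)=\E\bigl[R\,\overline{\Theta^\flat}\bigr].
$$
\end{lemma}
\begin{proof}
For $\vv=(q,-a)\in\mathcal V$, choose $\gamma_\vv=\sm a&*\\q&d\esm\in\Gamma$ with $M_0\mid d$. This matrix is unique up to powers of $T^{M_0}$ on the right. If $B$ comes from $b(z,t)$, put
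$$
\Theta(\g)=\frac1\rho\sum_{\vv\in\mathcal V}\Psi(\vv\g)\Bigl(\frac{z}{|z|}\Bigr)^kb\bigl(z,-\gamma_\vv^{-1}\g\infty\bigr),\qquad\text{where }z=z(\vv\g).
$$
Both $E$ and $\Theta$ are locally finite sums, left invariant under $T$ and $\Gamma(M)$. They vanish unless the lattice $\Z^2\g$ has a primitive vector in a fixed compact subset of $\R^2\setminus\{0\}$, and this confines $\g$ to a compact set modulo $\Gamma$.

In the term of index $(q,d)$, substitute $\zeta=u+iv=a/q-1/(q^2z)$, where $a\equiv\bar d\pmod q$. If $(s,t)=(q,-a)\iota(\zeta)$ then $z=z(s,t)$ and $s^2=q^2v$. By the invariance of hyperbolic measure,
$$
\frac{d\lambda(z)}{q^2}=\frac12\Psi(s,t)\frac{du\,dv}v.
$$
Fold the integral over $u$ onto $[0,1]$, so that $a$ runs over all integers coprime to $q$, and note that $\gamma_\vv^{-1}\iota(\zeta)\infty=-d/q$. On the support of $\Psi$ we have $\log v=-2\log q+O_\lambda(1)$. We may therefore replace the condition $e^{J/2}<q\le e^J$ by $e^{-2J}\le v\le e^{-J}$, with an error that is bounded as $J\to\infty$. Dividing by $Z_J$ gives both formulas.
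\end{proof}

\begin{theorem}\label{thm:count}
With the choice \eqref{eq:choice}, $\sup_GE\le1+o(1)$. Hence
$$
\|R\up\|^2\le(1+o(1))\,\E|R|^2,
$$
uniformly for $R\in\cB$ of period $1$.
\end{theorem}
\begin{proof}
If $z=z(s,t)$ then $s^2=y/|z|^2$ and $-st=x/|z|^2$. On the support of $\Psi$ we have $y/x\to0$, so that $t<0$,
$$
\log(1/x)=\log(s|t|)+o(1),\qquad\log(1/y)=2\log|t|+o(1),
$$
and
$$
\Psi(s,t)=\frac2{\ell Ls|t|}\,\vartheta\Bigl(\frac{\log(1/x)}\ell\Bigr)\varpi_L\bigl(\log(1/y)\bigr).
$$
Let $\mathcal S_{X,Y}$ be the box $[X,2X]\times[-2Y,-Y]$. We have
$$
\iint\frac{1_{\mathcal S_{X,Y}}(s,t)}{XY}\,\frac{dX}X\frac{dY}Y=\frac1{s|t|},
$$
and therefore $\Psi\le\int(XY)^{-1}1_{\mathcal S_{X,Y}}\,d\mathfrak m$. Here $\mathfrak m$ is the measure
$$
\frac2{\ell L}\Bigl(\vartheta\Bigl(\frac{\log XY}\ell\Bigr)+\frac{c}\ell\Bigr)\frac{dX}X\frac{dY}Y
$$
on the region $\ell-3\le\log XY\le2\ell+3$, $\frac L2-3\le\log Y\le L+3$, and $c$ depends only on $\vartheta$. Its total mass is $1+o(1)$. Thus
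\begin{equation}\label{eq:Ebound}
E(\g)\le\int\frac{n(X,Y)}{\rho XY}\,d\mathfrak m,\qquad n(X,Y)=\#\{\vv\in\mathcal V:\vv\g\in\mathcal S_{X,Y}\}.
\end{equation}

Rescale the box to $\mathcal S_{1,1}$. The lattice $\Z^2\g$ becomes a lattice of covolume $1/(XY)$. Write the length of its shortest nonzero vector as $D/(XY)$, so that $D\ll\sqrt{XY}$. The lattice lies on lines parallel to this vector, at spacing $1/D$. The line through the origin has no primitive point in $\mathcal S_{1,1}$, because the shortest vector has length less than $1$. All points of $\mathcal S_{1,1}$ have norm less than $3$, so $n(X,Y)=0$ if $D<\frac13$.

Suppose that $D\ge\frac13$. We use the standard estimate (see \cite{davenport}) that a translate of a plane lattice, of covolume $\mathfrak v$ and minimal length $\mathfrak l$, has $1/\mathfrak v+O(1+1/\mathfrak l)$ points in a unit square. It gives $n(X,Y)\ll XY$ at once. For an asymptotic formula, apply M\"obius inversion to the points off the central line, whose coordinates have greatest common divisor at most $3D$. For $r$ coprime to $M$, the vectors of $r\Z^2$ with first entry in $\cQ$ form at most $M^2$ cosets of $rM\Z^2$. Each coset is counted with error $O(1+XY/(rD))$, which also covers its points on the central line. Summing over $r\le3D$ and completing the main term, we get
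$$
n(X,Y)=\rho XY+O\bigl(M^2XYD^{-1/2}\bigr).
$$
Since $\rho\gg1/\log L$, the integrand in \eqref{eq:Ebound} is $1+o(1)$ when $D\ge M^8$, and it is $O(\log L)$ when $\frac13\le D<M^8$.

Multiplying $X$ and $Y$ by a common factor multiplies $D$ by that factor. So the set on which $\frac13\le D<M^8$ has $\mathfrak m$-measure
$$
\ll\frac{\log M}\ell\ll\frac1{(\log L)^3},
$$
and contributes $o(1)$ to \eqref{eq:Ebound}. All these estimates are uniform in $\g$. The last assertion of the theorem follows from Lemma~\ref{lem:unfold}.
\end{proof}

\section{Lemmas}
\begin{lemma}\label{lem:fe}
If $q\in\cQ$ and $\chi\in\cF_q$, then $\sum_d\chi(d)F\up_{q,d}=\xi(q)\sum_d\chi(d)H\dn_{q,d}$.
\end{lemma}
\begin{proof}
Put $f_\chi(z)=\sum f_n\chi(n)e(nz)$, and define $g_{\overline\chi}$ likewise. Evaluating the Gauss sums, the two sides are $y^{k/2}$ times
$$
\tau(\overline\chi)(qz)^{-k}f_\chi\Bigl(-\frac1{q^2z}\Bigr)
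\quad\text{and}\quad
\xi(q)\chi(-N)\tau(\chi)N^{-k/2}g_{\overline\chi}\Bigl(\frac zN\Bigr).
$$
Since $\tau(\chi)\tau(\overline\chi)=\chi(-1)q$, their equality amounts to
$$
(\sqrt Nqz)^{-k}f_\chi\Bigl(-\frac1{Nq^2z}\Bigr)=\xi(q)\chi(N)\frac{\tau(\chi)^2}q\,g_{\overline\chi}(z).
$$
This follows from \eqref{eq:fe} by Hecke's Mellin inversion argument \cite[Theorem~4.3.5]{miyake}. The boundedness in vertical strips required there comes from finite order and the Phragm\'en--Lindel\"of principle.
\end{proof}

\begin{lemma}\label{lem:frame}
We have $S^{-1}\iota(-1/z)=\iota(z)\kappa(z)$, where $\kappa(z)\in\mathrm{SO}(2)$ tends to the identity as $\arg z\to0$. If $\psi$ is left invariant under $T$ and $\Gamma(M_0)$, then with $\g=T^{-d/q}\iota(z)\kappa(z)$,
$$
(\psi^\flat)\up_{q,d}(z)=\Bigl(\frac{|z|}z\Bigr)^k\psi(\sigma\g)
\quad\text{and}\quad
H\dn_{q,d}(z)=\Bigl(\frac{|z|}z\Bigr)^k\tilde h(\g).
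$$
The second formula holds with any function of period $M_0$ in place of $h$.
\end{lemma}
\begin{proof}
The matrix $S^{-1}\iota(-1/z)$ sends $i$ to $z$, and its automorphy factor at $i$ is a positive multiple of $1/z$. So $\kappa(z)$ is the rotation with automorphy factor $|z|/z$. This proves the first assertion and the formula for $H\dn$.

Choose $\gamma=\sm a&*\\q&d\esm\in\Gamma$. Then $\gamma T^{-d/q}=T^{a/q}\sm1/q&0\\0&q\esm S$, so that
$$
\iota\Bigl(\frac aq-\frac1{q^2z}\Bigr)=\gamma T^{-d/q}S^{-1}\iota(-1/z)=\gamma\g.
$$
As $M_0\mid d$, we have $\gamma\equiv T^{a\bar q_0}\sigma\pmod{M_0}$, and hence $\psi(\gamma\g)=\psi(\sigma\g)$.
\end{proof}

\begin{lemma}\label{lem:class}
The average of $\alpha(\cQ)$ over $q_0\in(\Z/M_0\Z)^\times$ is at least $\delta(M)\prod_{p\nmid M}(1-p^{-2})$.
\end{lemma}
\begin{proof}
For every $q_0$, the sum of $\varphi(q)$ over positive $q\le Q$ in $\cQ$ is asymptotic to $\rho Q^2/2$. The number of primitive characters is the Dirichlet convolution of $\varphi$ with the M\"obius function. Its sum over $q\le Q$ coprime to $M$ is therefore asymptotic to $\frac12\varphi(M_0)\rho Q^2\prod_{p\nmid M}(1-p^{-2})$. Now use the definition of $\delta(M)$ and partial summation.
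\end{proof}

Say that a function $U(z)=\sum_{m\in\Z}u_m(y)e(mx/M_0)$ in $\cB$ is \emph{oscillating} if
$$
\lim_{D\to\infty}\limsup_{y\to0}\sum_{|m|y\notin[1/D,D]}|u_m(y)|^2=0.
$$
Such functions form a vector space.

\begin{lemma}\label{lem:oscillating}
The function $H$ is oscillating. So is $\psi^\flat$, for any $\psi\in C_c^\infty(\Gamma(M_0)\backslash G)$ with $\int\psi=0$.
\end{lemma}
\begin{proof}
For $H$, the bound \eqref{eq:RS} shows that the terms with $|m|y<1/D$ contribute $O(D^{-k})$, and that those with $|m|y>D$ are exponentially small in $D$.

The function $y\,\partial_x\psi^\flat$ is bounded, so for $\psi^\flat$ the terms with $|m|y>D$ contribute $O(D^{-2})$. For the low frequencies, put $\psi_r(\g)=r^{-1}\int_0^r\psi(\g T^t)\,dt$ with $r=D/10$. Since $\iota(z)T^t=\iota(z+ty)$, passing from $\psi^\flat$ to $\psi_r^\flat$ multiplies each coefficient with $|m|y<1/D$ by a number of modulus at least $\frac12$. These terms therefore contribute at most $4\langle|\psi_r^\flat|^2\rangle_y$, which tends to $4\|\psi_r\|^2$ by \eqref{eq:equi}. The horocycle flow on $\Gamma(M_0)\backslash G$ is ergodic \cite{moore}, so $\|\psi_r\|\to0$ as $r\to\infty$ by the mean ergodic theorem.
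\end{proof}

\begin{lemma}\label{lem:share}
Let $U$ be oscillating. With the choice \eqref{eq:choice},
$$
\|U\dn\|^2=\E_L|U|^2+o(1)\quad\text{and}\quad\|PU\dn\|^2=\alpha(\cQ)\,\E_L|U|^2+o(1).
$$
This holds for arbitrary sets $\cF_q$ of primitive characters.
\end{lemma}
\begin{proof}
The first formula follows from \eqref{eq:regular}. For the second, put $K=\lceil e^{3\ell}\rceil$ and delete from $U$ the terms with $|m|y\notin[1/K,K]$. Formula \eqref{eq:regular} applies to the deleted part, by dominated convergence, so this changes $U\dn$ by $o(1)$ in norm. On the support of $\lambda$, the remaining terms have $K^3\le|m|\le e^{3L}$. By \eqref{eq:gauss}, we must evaluate
\begin{equation}\label{eq:form}
\int\sum_{m,m'}u_m(y)\overline{u_{m'}(y)}\,\beta(m,m')\,c(m-m')\,\varpi_L\bigl(\log(1/y)\bigr)\frac{dy}{Ly},
\end{equation}
where
$$
\beta(m,m')=\sideset{}{^\omega}\sum_q\frac q{\varphi(q)}\sum_{\chi\in\cF_q}\overline\chi(m)\chi(m'),\qquad
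c(n)=\int_0^\infty e\Bigl(\frac{nx}{M_0}\Bigr)\vartheta\Bigl(\frac{\log(1/x)}\ell\Bigr)\frac{dx}{\ell x}.
$$
We use the elementary mean values
\begin{equation}\label{eq:means}
\sideset{}{^\omega}\sum_q\varphi(q)1_{p\mid q}=\frac1{p+1}\quad(p\nmid M),\qquad
\sideset{}{^\omega}\sum_q\varphi(q)\Bigl(\frac q{\varphi(q)}\Bigr)^j=\prod_{p\nmid M}\bigl(1+O(p^{-2})\bigr)\quad(j=1,2).
\end{equation}
The last product is $1+o(1)$.

Consider first the terms $m=m'$. By Mertens' theorem, for $0<|m|\le e^{3L}$,
$$
\sum_{p\mid m,\ p\nmid M}\frac1p\le\sum_{L/(\log L)^4<p\le L}\frac1p+\frac3{\log L}=o(1).
$$
With \eqref{eq:means}, this gives $\beta(m,m)=\alpha(\cQ)+o(1)$ uniformly. Since $c(0)=1$, these terms produce the claimed main term.

Next, $\beta\ll1$, and four integrations by parts give $c(n)\ll e^{8\ell}n^{-4}$. Hence $\sum_{|n|>K}|c(n)|\ll e^{-\ell}$, and the terms with $|m-m'|>K$ contribute $o(1)$.

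It remains to treat $0<|m-m'|\le K$. Take finitely many pairs $(m,m')$ with distinct ratios $m'/m$. For large $q$, the functions $\chi\mapsto\overline\chi(m)\chi(m')$ are orthogonal on the set of all characters modulo $q$, and they are bounded by $1$. Bessel's inequality and \eqref{eq:means} then give
\begin{equation}\label{eq:bessel}
\sum|\beta(m,m')|^2\ll1\quad\text{over any set of pairs with distinct ratios.}
\end{equation}
Partition $\Z$ into intervals $I$ of $K$ consecutive integers, and put
$$
\epsilon(I)^2=\sum_{m\in I}\ \sum_{0<|m'-m|\le K}|\beta(m,m')|^2.
$$
For $j\ge3$, let $\epsilon_j$ be the maximum of $\epsilon(I)$ over the intervals meeting $\{K^j\le|m|<K^{j+1}\}$.

The pairs belonging to one such interval have distinct ratios. Indeed, if $(m+n)/m=(m_1+n_1)/m_1$, then $m(n-n_1)=n(m-m_1)$. The right-hand side is at most $K^2<|m|$ in absolute value, so $n=n_1$ and then $m=m_1$. Moreover, these ratios satisfy
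$$
\tfrac12K^{-j-1}\le|m'/m-1|\le2K^{1-j},
$$
so intervals whose indices $j$ differ by at least $3$ have no ratio in common. Applying \eqref{eq:bessel} to each residue class of $j$ modulo $3$, we obtain $\sum_j\epsilon_j^2\ll1$.

For fixed $y$, apply the Cauchy--Schwarz inequality on each interval $I$, with $|c(n)|\le1$ and $\sum_m|u_m(y)|^2\ll1$. This bounds the terms under consideration by $O(\max\epsilon_j)$, the maximum being over the $j$ with $|j-\log(1/y)/\log K|\le2$. In \eqref{eq:form} there are $O(L/\ell)$ relevant values of $j$, and each occurs for a set of $y$ of measure $O(\ell/L)$. The total is
$$
\ll\frac\ell L\sum_{j\ll L/\ell}\epsilon_j\ll\Bigl(\frac\ell L\Bigr)^{1/2}=o(1).\qedhere
$$
\end{proof}

\begin{lemma}\label{lem:closure}
For every $M$, the groups $\langle T,W\rangle$ and $\Gamma_1(N)$ have the same image in $\SL_2(\Z/M\Z)$.
\end{lemma}
\begin{proof}
This is well known, and is used in the proof of \cite[Theorem~2.3]{BBB}. Applying the Chinese remainder theorem to the exponents of $T$ and $W$, we may take $M$ to be a power of a prime $p$. If $p\nmid N$, the powers of $T$ and $W$ give all elementary matrices, and these generate $\SL_2(\Z/M\Z)$. If $p\mid N$, an element of $\Gamma_1(N)$ with upper-left entry $a=1+uN$ is congruent to $W^i\sm a&0\\0&\bar a\esm T^j$ for some $i,j$. Applied to $T^uW$, this shows that the diagonal factor lies in the image of $\langle T,W\rangle$.
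\end{proof}

\begin{lemma}\label{lem:hardy}
Let $\{c_m\}_{m=1}^\infty$ be square-summable and not identically zero. Then $\sum_mc_m\eta(m)\ne0$ for almost every $\eta$ in the dual group of $\Q_{>0}^\times$.
\end{lemma}
\begin{proof}
Jensen's inequality for compact abelian groups with ordered dual (\cite{HL}; see \cite[Theorem~8.4.1]{rudin}) states that if the Fourier transform of an integrable function $u$ is supported on the non-negative elements, then $\int\log|u|\ge\log|\int u|$. Give $\Q_{>0}^\times$ its usual order, and let $m_0$ be the least index with $c_{m_0}\ne0$. Taking $u(\eta)=\sum_mc_m\eta(m/m_0)$, we get $\int\log|u|\ge\log|c_{m_0}|>-\infty$.
\end{proof}

\end{document}
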